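\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cla}{\mathcal A_\hbar}
\newcommand{\AAZ}{\mathcal A_\hbar^\infty}
\newcommand{\clh}{\mathcal H}
\newcommand{\cls}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Index}{Index}
\newcommand{\prf}{\noindent{\it Proof:} }
\newcommand{\qed}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{The Dirac Operator on the Quantum Heisenberg Manifold:\\ An Elementary Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

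\section{Introduction}

The Heisenberg group $G$ of real upper unitriangular $3\times3$ matrices has, for each positive integer $c$, a compact quotient $M_c$ which is a circle bundle of degree $c$ over $\IT^2$. Rieffel \cite{RI} deformed $C(M_c)$ into $C^*$-algebras $\cla$ that retain an action of $G$ and an invariant trace. From the generators of this action Chakraborty and Sinha \cite{CS} formed a Dirac operator $D$, depending on a parameter $\alpha>1$. Their main result is that $D$ defines an odd spectral triple of dimension $3$ \cite[Theorem 3.2]{CS}, whose class in $K^1(\cla)$ is independent of $\alpha$ and is not zero \cite[Section 7]{CS}. We give a short proof of all three assertions, for every $\alpha>0$ and all values of the deformation parameters. It also yields the leading term of the eigenvalue count and the value of an index pairing. Forms, connections and curvature, the other subjects of \cite{CS}, are not discussed here.

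The method of \cite{CS} is to treat $D$ as a relatively bounded perturbation of the Dirac operator of $\IT^3$, and to control the resulting homotopies by interpolation and resolvent integrals. Two steps of the arXiv version need repair; see Remarks \ref{gauge} and \ref{zero}. Berge, Kang and Luef \cite{BKL} construct similar triples by a longer argument inspired by that one. The general summability theorem of \cite{GG1} requires a compact group and does not apply. Gabriel and Grensing \cite{GG2} identify the triple with an unbounded Kasparov product, and Gabriel \cite{GA} computes the pairings of $K_1(\cla)$ with the cyclic cocycles coming from $G$. These two papers offer routes to nontriviality, through the Kasparov product or through an index formula.

Here the only analysis needed, beyond the basic facts on spectral triples and Fredholm operators, is the completeness of the exponentials and of the Hermite functions. The deformation changes neither the Hilbert space nor $D$. So $D$ splits into finite dimensional blocks as it does on $M_c$, and on each block it is a combination of two anticommuting matrices. This splitting is not new: it is the Weil--Brezin decomposition, used by Ammann and B\"ar \cite{AB} to find the Dirac spectrum of $M_c$. Our contribution is to deduce the whole theorem from it, and in particular to compute the index by a sign argument and the trace of one matrix. The unitary we use is made from the frame in \cite[Section 2]{GA} and plays the part of the element $U_3$ of that paper. The bookkeeping is that of the index of a pair of projections \cite{ASS}, and the use of a positive anticommutator goes back to Connes and Skandalis \cite{CSK}.

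Section 2 fixes the algebra and its GNS space. Section 3 finds the blocks and proves that we have a spectral triple of dimension $3$ (Theorem \ref{triple}). Section 4 shows that its class does not depend on $\alpha$ (Proposition \ref{homotopy}) and is nontrivial (Theorem \ref{index}).

\section{The Quantum Heisenberg Algebra}

Notation: $e(t)=e^{2\pi it}$, $\IT=\IR/\IZ$ and $z=(x,y)$. For a function $\Phi$ on $\IR\times\IT\times\IZ$ we write $\Phi_p(z)=\Phi(x,y,p)$, and we say that $\Phi$ has degree $q$ if $\Phi_p=0$ for $p\ne q$. We fix a positive integer $c$ and real numbers $\hbar,\mu,\nu$, and put $\theta=(\hbar\mu,\hbar\nu)$.

\begin{dfn}[Rieffel \cite{RI}]\rm
The $*$-algebra $\AAZ$ consists of the smooth functions $\Phi$ on $\IR\times\IT\times\IZ$ such that
\begin{equation}\label{quasi}
\Phi_p(x+1,y)=e(cpy)\,\Phi_p(x,y),
\end{equation}
and such that every derivative of $\Phi_p$ decreases faster than any power of $|p|$, uniformly on compact sets. Its operations are
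\begin{equation}\label{prod}
(\Phi\star\Psi)_p(z)=\sum_{q+r=p}\Phi_q(z+r\theta)\,\Psi_r(z-q\theta),\qquad (\Phi^*)_p=\overline{\Phi_{-p}}.
\end{equation}
The quantum Heisenberg manifold $\cla$ is its norm closure in the representation on $L^2(\IR\times\IT\times\IZ)$ given by $(\pi(\Phi)\xi)_p(z)=\sum_q\Phi_q(z+(2p-q)\theta)\,\xi_{p-q}(z)$.
\end{dfn}

\noindent{\bf The trace.} The functional $\tau(\Phi)=\int_{[0,1]^2}\Phi_0$ extends to a faithful tracial state on $\cla$ \cite{RI}. Since $\overline{\Phi_p}\Psi_p$ is $\IZ^2$-periodic, (\ref{prod}) gives
\[
\tau(\Phi^*\star\Psi)=\sum_p\int_{[0,1]^2}\overline{\Phi_p}\,\Psi_p .
\]
Every smooth function of compact support in $(0,1)^2\times\IZ$ extends to an element of $\AAZ$. Hence $L^2(\cla,\tau)=L^2([0,1]^2\times\IZ)$, with $\AAZ$ acting by left multiplication.

\medskip
\noindent{\bf The group action.} The action $(L_{(a,b,t)}\Phi)_p(x,y)=e(p(t+cb(x-a)))\Phi_p(x-a,y-b)$ of $G$ is generated, up to constant factors, by
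\[
P=-i\partial_x,\qquad Q=-i\partial_y-2\pi cpx,\qquad (N\Phi)_p=p\,\Phi_p .
\]
These operators preserve (\ref{quasi}), and so map $\AAZ$ to itself. They are symmetric, again because $\overline{\Phi_p}\Psi_p$ is periodic. They are derivations of (\ref{prod}); for $Q$ this is the identity $q(x+r\hbar\mu)+r(x-q\hbar\mu)=(q+r)x$. Finally $[P,Q]=2\pi icN$, and $N$ commutes with $P$ and $Q$.

\section{The family of spectral triples}

Let $\clh=L^2(\cla,\tau)\otimes\IC^2$, with $\cla$ acting on the first factor, and let $\cls=\AAZ\otimes\IC^2$. Denote the Pauli matrices by $\sigma_j$, so that $\sigma_1\sigma_2=i\sigma_3$. For $\alpha>0$ the operator of \cite{CS} is given on $\cls$ by
\[
D=B-\kappa N\gamma,\quad\text{where}\quad B=P\otimes\sigma_1+Q\otimes\sigma_2,\quad \gamma=1\otimes\sigma_3,\quad \kappa=2\pi c\alpha .
\]
The operators $B$ and $\gamma$ anticommute, and both commute with $N$. Moreover
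\begin{equation}\label{square}
B^2=P^2+Q^2-2\pi cN\gamma,\qquad D^2=B^2+\kappa^2N^2 .
\end{equation}
By a \emph{block} we mean a nonzero space of the form
\[
V_{p,\lambda}=\{v\in\cls:\ Nv=pv,\ B^2v=\lambda v\}.
\]
Each block is invariant under $B$ and $\gamma$, and does not depend on $\alpha$.

\begin{lmma}\label{blocks}
The blocks are finite dimensional and $\clh$ is their orthogonal sum. Furthermore:

(i) $\dim V_{0,\lambda}=2\,\#\{(l,m)\in\IZ^2: 4\pi^2(l^2+m^2)=\lambda\}$.

(ii) For $p\neq0$ the values of $\lambda$ are $4\pi c|p|k$ with $k=0,1,2,\dots$. The dimension is $c|p|$ for $k=0$ and $2c|p|$ for $k\geq1$.

(iii) The trace of $\gamma$ on $V_{p,0}$ is $cp$, for every $p\in\IZ$.
\end{lmma}

\prf It suffices to find, in each degree $p$, an orthonormal basis of eigenvectors of $B^2$ lying in $\cls$. For $p=0$ take $e(lx+my)$ tensored with the two eigenvectors of $\sigma_3$. This gives (i), and (iii) for $p=0$.

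Let $n=cp\ne0$. For $0\le j<|n|$ and $h\in L^2(\IR)$ put
\[
(Z_jh)(x,y)=\sum_{m\in j+n\IZ}h(x-m/n)\,e(my).
\]
As $m$ runs through $j+n\IZ$, the intervals $[0,1)-m/n$ tile $\IR$. By Fourier expansion in $y$, the $Z_j$ therefore form a unitary from $L^2(\IR)^{|n|}$ onto $L^2([0,1]^2)$. If $h=h(t)$ is a Schwartz function, then $Z_jh$ is smooth and satisfies (\ref{quasi}), and
\[
PZ_jh=Z_j(-ih'),\qquad QZ_jh=Z_j(-2\pi nt\,h).
\]
So $P^2+Q^2$ becomes $|n|$ copies of the harmonic oscillator $-d^2/dt^2+(2\pi n)^2t^2$. The rescaled Hermite functions are an orthonormal basis of Schwartz eigenfunctions for it, with eigenvalues $2\pi|n|(2k+1)$, $k\ge0$. By (\ref{square}) the corresponding eigenvalue of $B^2$ is $4\pi|n|k$ where $\gamma=\sgn n$, and $4\pi|n|(k+1)$ where $\gamma=-\sgn n$. This gives (ii) and (iii). \qed

\begin{ppsn}\label{count}
The operator $D$ is essentially selfadjoint on $\cls$. Its closure, also written $D$, has compact resolvent, and the number of its eigenvalues in $[-R,R]$ is
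\[
\frac{R^3}{3\pi^2c\alpha}+O(R^2)\qquad(R\to\infty).
\]
\end{ppsn}

\prf The symmetric operator $D$ preserves each block. Hence it has an orthonormal basis of eigenvectors in $\cls$, and is essentially selfadjoint. On $V_{p,\lambda}$ we have $D^2=\lambda+\kappa^2p^2$. Put $d_p(t)=\sum_{\lambda\le t}\dim V_{p,\lambda}$ for $t\ge0$. By Lemma \ref{blocks}, $d_0(R^2)=O(R^2)$, while for $p\ne0$
\[
d_p(t)=c|p|\Bigl(1+2\Bigl\lfloor\frac{t}{4\pi c|p|}\Bigr\rfloor\Bigr)
\]
differs from $t/2\pi$ by at most $c|p|$. The number we seek is therefore
\[
\sum_{|p|\le R/\kappa}d_p(R^2-\kappa^2p^2)=\sum_{|p|\le R/\kappa}\frac{R^2-\kappa^2p^2}{2\pi}+O(R^2)=\frac{2R^3}{3\pi\kappa}+O(R^2).
\]
As this is finite for every $R$, the resolvent is compact. \qed

\begin{thm}\label{triple}
For every $\alpha>0$, the triple $(\AAZ,\clh,D)$ is an odd spectral triple of dimension exactly $3$. The $k$-th eigenvalue of $|D|^{-3}$, taken on $(\ker D)^\perp$, is asymptotic to $(3\pi^2c\alpha k)^{-1}$. Thus $|D|^{-3}$ belongs to $\mathcal L^{(1,\infty)}$ and has Dixmier trace $(3\pi^2c\alpha)^{-1}$.
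\end{thm}

\prf An element $\Phi\in\AAZ$ preserves the core $\cls$. Since $P,Q,N$ are derivations, on $\cls$ we have
\[
[D,\Phi]=(P\Phi)\otimes\sigma_1+(Q\Phi)\otimes\sigma_2-\kappa(N\Phi)\otimes\sigma_3\ \in\ \AAZ\otimes M_2(\IC),
\]
which is bounded. As $D$ is closed, $\Phi$ then preserves its domain and the formula holds there. The rest is Proposition \ref{count}. \qed

\begin{rmrk}\rm
The domain of $D$ is the one prescribed in \cite{CS}, namely the space $\mathcal D$ of all $v\in\clh$ with $\partial_xv,\partial_yv,Nv\in L^2$ and boundary values $v_p(x,1)=v_p(x,0)$, $v_p(1,y)=e(cpy)v_p(0,y)$. Indeed, for $v\in\cls$, (\ref{square}) gives
\[
\|Dv\|^2\ge\|Pv\|^2+\|Qv\|^2+\tfrac12\kappa^2\|Nv\|^2-\tfrac12\alpha^{-2}\|v\|^2,
\]
and $\|\partial_yv\|\le\|Qv\|+2\pi c\|Nv\|$. So the domain of the closure lies in $\mathcal D$. Integration by parts shows that the formula for $D$ is symmetric on $\mathcal D$, and a selfadjoint operator has no proper symmetric extension.
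\end{rmrk}

\begin{rmrk}\label{gauge}\rm
The proof of \cite[Proposition 3.1]{CS} multiplies by $e(-cxyp)$ in order to identify $\mathcal D$ with a space of periodic functions. This makes $v_p$ periodic in $x$, but it turns the condition in $y$ into $v_p(x,1)=e(-cxp)v_p(x,0)$. Redefining the multiplier on the null set $y=1$ does not change that. The argument above makes no such identification.
\end{rmrk}

\section{Nontriviality of the K-homology class}

We recall the standard definitions. For a spectral triple, $D(1+D^2)^{-1/2}$ commutes with the $C^*$-algebra modulo compact operators \cite{BJ}, and so defines a class $[D]\in K^1(\cla)$. Compact perturbations and norm continuous paths of Fredholm modules leave the class unchanged. If it is represented by a selfadjoint unitary $2E-1$, then its pairing with a unitary $U\in M_m(\cla)$ is the Fredholm index of $EUE$ on $\ran E$, where $E$ acts diagonally on $\clh^m$ \cite[IV.1]{CON}, \cite[Section 8.7]{HR}.

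For $s\in\IZ+\frac12$ let $F_s$ be the sign of $B-\kappa(N+s)\gamma$. Explicitly, on $V_{p,\lambda}$,
\begin{equation}\label{sign}
F_s=\frac{B-\kappa(p+s)\gamma}{|w_s|},\qquad w_s=\bigl(\sqrt\lambda,\,-\kappa(p+s)\bigr)\in\IR^2 .
\end{equation}
Since $p+s\neq0$, this defines a selfadjoint unitary on $\clh$.

\begin{ppsn}\label{homotopy}
Each $F_s$ is a compact perturbation of $D(1+D^2)^{-1/2}$ and depends norm continuously on $\alpha$. Hence the Fredholm modules for different $\alpha>0$ are operator homotopic, and $[D]$ does not depend on $\alpha$.
\end{ppsn}

\prf For real $a,b$, the square of $aB+b\gamma$ on $V_{p,\lambda}$ is the scalar $a^2\lambda+b^2$. So its norm there is the length of the plane vector $(a\sqrt\lambda,b)$. In this way $F_s$ corresponds to $w_s/|w_s|$, and $D(1+D^2)^{-1/2}$ to $w_0/\sqrt{1+|w_0|^2}$, where $w_0=(\sqrt\lambda,-\kappa p)$. We use the inequality
\[
\Bigl|\frac{w}{|w|}-\frac{w'}{|w'|}\Bigr|\le\frac{2|w-w'|}{|w|}.
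\]
We have $|w_s-w_0|=\kappa|s|$, and only finitely many blocks have $|w_0|$ below a given bound. The norm of $F_s-D(1+D^2)^{-1/2}$ on the blocks therefore tends to $0$, and this operator is compact. Changing $\alpha$ to $\alpha'$ moves $w_s$ by at most $|1-\alpha'/\alpha|\,|w_s|$. So it moves $F_s$ by at most $2|1-\alpha'/\alpha|$ in norm. \qed

\begin{lmma}\label{unitary}
There is a unitary $U\in M_2(\AAZ)$ whose first column has degree $\epsilon_1=1$ and whose second column has degree $\epsilon_2=-1$.
\end{lmma}

\prf Choose smooth real $1$-periodic functions with $\chi_0^2+\chi_1^2=1$, such that $\chi_0$ vanishes near $\IZ$ and $\chi_1$ vanishes near $\IZ+\frac12$. The functions
\[
f=\chi_0(x)\,e(c\lfloor x\rfloor y),\qquad g=\chi_1(x)\,e(c\lfloor x+\tfrac12\rfloor y)
\]
are smooth, satisfy (\ref{quasi}) with $p=1$, and have $|f|^2+|g|^2=1$. Put
\[
W(z)=e(-c\hbar\nu x)\begin{pmatrix}f&-\bar g\\ g&\bar f\end{pmatrix},\qquad U_{jk}(z,p)=\delta_{p,\epsilon_k}\,W_{jk}(z+\epsilon_k\theta).
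\]
When $x$ increases by $1$, $U_{jk}$ is multiplied by $e(-c\hbar\nu)\,e(c\epsilon_k(y+\epsilon_k\hbar\nu))=e(c\epsilon_ky)$. Hence $U_{jk}\in\AAZ$. By (\ref{prod}),
\begin{align*}
(U_{ik}\star U_{jk}^*)(z,p)&=\delta_{p,0}\,(W_{ik}\overline{W_{jk}})(z),\\
(U_{jk}^*\star U_{jl})(z,p)&=\delta_{p,\epsilon_l-\epsilon_k}\,(\overline{W_{jk}}W_{jl})(z+(\epsilon_k+\epsilon_l)\theta).
\end{align*}
Sum the first line over $k$ and the second over $j$. Since $W$ is unitary at each point, we obtain $UU^*=U^*U=1$. \qed

\begin{thm}\label{index}
The pairing of $[D]$ with $[U]\in K_1(\cla)$ equals $-c$. In particular $[D]$ is a nonzero element of $K^1(\cla)$, of infinite order.
\end{thm}

\prf On $\clh\oplus\clh$ consider
\[
F=F_{1/2}\oplus F_{1/2}=2E-1,\qquad F'=F_{3/2}\oplus F_{-1/2}=2E'-1 .
\]
By Proposition \ref{homotopy}, $E-E'$ and $[E,U]$ are compact, and the pairing is $\Index(EUE)$. Up to a compact operator, $EUE$ is the composite of the two Fredholm operators
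\[
\ran E\xrightarrow{\ E'\ }\ran E'\xrightarrow{\ EU\ }\ran E .
\]
We show that the second has index $0$ and the first has index $-c$.

(i) Let $\Gamma_s=-\sgn(N+s)\gamma$, and put $\Gamma=\Gamma_{1/2}\oplus\Gamma_{1/2}$, $\Gamma'=\Gamma_{3/2}\oplus\Gamma_{-1/2}$. By (\ref{sign}), on each block
\[
F_s\Gamma_s+\Gamma_sF_s=2\kappa|p+s|/|w_s|>0 .
\]
Hence, for $v\neq0$, the number $\langle v,\Gamma v\rangle$ is strictly positive if $v\in\ran E$ and strictly negative if $v\in\ker E$. The same holds for $\Gamma'$ and $E'$. Now $U_{jk}$ commutes with $\gamma$ and raises degrees by $\epsilon_k$, so $\Gamma_{1/2}U_{jk}=U_{jk}\Gamma_{1/2+\epsilon_k}$. This says that $\Gamma U=U\Gamma'$, whence
\[
\langle Uv,\Gamma Uv\rangle=\langle v,\Gamma'v\rangle .
\]
Comparing signs, $U$ maps no nonzero vector of $\ran E'$ into $\ker E$, and no nonzero vector of $\ker E'$ into $\ran E$. So $EU:\ran E'\to\ran E$ and its adjoint are both injective, and the index is $0$.

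(ii) Both $E$ and $E'$ preserve each finite dimensional space $V_{p,\lambda}\oplus V_{p,\lambda}$. The index of $E':\ran E\to\ran E'$ is therefore the sum, over these spaces, of
\[
\operatorname{rank}E-\operatorname{rank}E'=\tfrac12\tr(F-F').
\]
If $\lambda>0$, then $B$ and $\gamma$ are invertible on $V_{p,\lambda}$ and anticommute. So both have trace $0$, and so has every $F_s$. On $V_{p,0}$ we have $B=0$, and $F_s=\Gamma_s$ has trace $-cp\,\sgn(p+s)$ by Lemma \ref{blocks}(iii). The index is thus
\[
\frac12\sum_{p\in\IZ}cp\,\Bigl(\sgn(p+\tfrac32)+\sgn(p-\tfrac12)-2\sgn(p+\tfrac12)\Bigr).
\]
The bracket vanishes unless $p=0$ or $p=-1$, and for $p=-1$ it equals $2$. So the index is $-c$. \qed

\begin{rmrk}\label{zero}\rm
A unitary of degree $0$ commutes with $\Gamma_{1/2}$. Step (i), with $F'=F$, then shows that its pairing with $[D]$ is zero. This applies to the unitary $e(y)$ used in the proof of \cite[Proposition 7.8]{CS}, which therefore cannot detect $[D]$. The statement of that proposition is nevertheless correct, by Theorem \ref{index}.
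\end{rmrk}

\end{document}
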